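\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[The optimal exponent in effective rigidity]{Locally maximizing orbits and the optimal exponent in effective rigidity of elliptic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a centrally symmetric convex billiard table with an invariant curve $\alpha$ of $4$-periodic orbits. Let $\Delta$ be the set of lines between $\alpha$ and the boundary of the phase cylinder whose orbits are not locally maximizing. Bialy and Tsodikovich bounded the measure of $\Delta$ from below by the square of an $L^2$-distance from $\gamma$ to the ellipses. For tables with bounded $C^{40}$ norm we replace the square by the square root, and $L^2$ by any H\"older norm $C^s$ with $s<2$. The exponent $1/2$ is optimal, and the bound fails for $s>2$. Under the original $C^2$ hypotheses we obtain the exponent $3/2$. Finally, using recent theorems of Huang and of OpenAI, we prove the square root bound for compact families of smooth tables, with no symmetry and no invariant curve assumed.
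\end{abstract}

\maketitle

\section{Introduction and the results}

\subsection{Locally maximizing orbits}
Let $\gamma$ be a closed convex $C^2$ curve of positive curvature, with support function $h$ and radius of curvature $\rho=h+h''$. The billiard map $T$ acts on the cylinder $\mathbb A$ of oriented lines crossing $\gamma$ and preserves the standard measure $\mu$. We label a line by $(\psi,\delta)$, where $\psi$ is the direction of the outer normal at the point of reflection and $\delta\in(0,\pi)$ is the angle with $\gamma$ there.

An orbit is an \emph{m-orbit} if each of its finite segments is a local maximum of length with fixed end points. The m-orbits fill a closed invariant set $\cM$, which contains every rotational invariant curve. Bialy proved that $\cM=\mathbb A$ only for circles \cite{B93}, and later made this quantitative \cite{B15}.

Let $\cC$ be the class of curves that are symmetric about the origin and have a rotational invariant curve $\alpha$ of rotation number $1/4$ consisting of $4$-periodic orbits. Let $\cA$ be the region between $\alpha$ and $\{\delta=0\}$, and put $\Delta=\cA\setminus\cM$. Bialy and Mironov \cite{BM} showed that $\Delta$ is empty only for ellipses. The effective form of this result is due to Bialy and Tsodikovich \cite[Theorem 1.4]{BT}:
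\begin{equation}\label{eq:BT}
\mu(\Delta)\ge\frac{25\pi^2}{32}\,\beta^3\,d(h^2,U)^2 .
\end{equation}
Here $\beta$ is the minimal curvature, $U=\operatorname{span}\{1,\cos2\psi,\sin2\psi\}$, and $d$ is the $L^2$-distance. The positive elements of $U$ are the squared support functions of centered ellipses. Inequality \eqref{eq:BT} is also the bound recorded in the survey \cite{BMs}. A related estimate away from the boundary, in terms of the isoperimetric defect, is proved in \cite{B24}. Our aim is to find the correct power of the distance in \eqref{eq:BT}.

\subsection{Centrally symmetric curves}
For $\gamma\in\cC$ the sum $h^2(\psi)+h^2(\psi+\pi/2)$ is constant \cite{BM}. We always rescale $\gamma\in\cC$ so that it equals $1$. Let $f$ be the component of $h^2$ orthogonal to $U$, so that $d(h^2,U)$ is the $L^2$ norm of $f$.

\begin{theorem}\label{thm:main}
For every $K>0$ and $0\le s<2$ there is $c>0$ such that every $\gamma\in\cC$ with $\|h\|_{C^{40}}\le K$ satisfies
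\[
\mu(\Delta)\ge c\,\|f\|_{C^s}^{1/2}.
\]
In particular, $\mu(\Delta)\ge c(K)\,d(h^2,U)^{1/2}$.
\end{theorem}

The next result has exactly the hypotheses of \eqref{eq:BT}. Its first bound is again homogeneous of degree $1/2$ in $f$.

\begin{theorem}\label{thm:rough}
For every $\beta>0$ there are $c,c'>0$ such that every $C^2$ curve $\gamma\in\cC$ with curvature at least $\beta$, other than an ellipse, satisfies
\[
\mu(\Delta)\ge c\,\frac{\|f\|_{H^1}^{3/2}}{\|f\|_{C^2}}\ge c'\,d(h^2,U)^{3/2}.
\]
\end{theorem}

\subsection{Arbitrary curves}
For a general curve we replace $\cA$ by
\[
\cA_*=\{(\psi,\delta):\ \delta<\pi/2,\ \ \rho(\psi)\sin^3\delta<\min\rho\}.
\]
For an ellipse, $\cA_*$ consists of the positively oriented tangents to the inner confocal ellipses, and so $\cA_*\subset\cM$. Put $d_s(\gamma)=\inf_E\|h-h_E\|_{C^s}$, where $h_E$ runs over the support functions of all ellipses. Thus $d_0$ is the Hausdorff distance to the set of ellipses.

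\begin{theorem}\label{thm:general}
Let $0\le s<2$, and let $\mathcal K$ be a $C^\infty$-compact set of convex curves of positive curvature.
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\mu(\cA_*\setminus\cM)\ge c\,d_s(\gamma)^{1/2}$ for all $\gamma\in\mathcal K$.
\item If $\mathcal K$ contains no circle, then for every $\delta_0>0$ there is $c>0$ such that $\mu(\{\delta<\delta_0\}\setminus\cM)\ge c\,d_s(\gamma)^{1/2}$ for all $\gamma\in\mathcal K$.
\end{enumerate}
\end{theorem}

This theorem uses two recent preprints: the solution of the near-boundary Birkhoff conjecture \cite{O}, and Huang's classification of infinitesimally integrable deformations of an ellipse \cite{H}. Both results are stated in Section \ref{sec:bounds}. The other theorems do not depend on them.

\begin{theorem}\label{thm:sharp}
There are $C,t_0>0$ such that for $n=6,10,14,\dots$ and $0<t<t_0$ the curve $\gamma\in\cC$ with $2h^2=1+tn^{-2}\cos n\psi$ satisfies
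\[
\mu(\{\delta<\pi/2\}\setminus\cM)\le C\sqrt t .
\]
Consequently, Theorems \ref{thm:main} and \ref{thm:general}(a) become false if the exponent $1/2$ is decreased, or if $s>2$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Our constants come from compactness arguments and, unlike the one in \eqref{eq:BT}, are not explicit. We do not know whether $\mu(\Delta)\ge c\,d(h^2,U)^{1/2}$ holds with $c$ depending only on $\beta$. The end point $s=2$ is also left open. The number $40$ has not been optimized.
\item The integral inequality we use comes from \cite{B93,BM,BT}. Excluding maximizing orbits by following tangent directions is the method of converse KAM theory \cite{MP}, and the pendulum model of a resonance is classical \cite{AKN}. Resonant Fourier coefficients of a deformation of an ellipse are the basic objects of \cite{PR,ADK,KS,H}. Interpolation against a high norm is used as in \cite{ADK,KS}, and \cite{KKZ} already combines that local theory with \cite{BM}. The main new steps are a lower bound for the measure of each resonance (Proposition \ref{prop:resonance}) and the summation over resonances without loss in the exponent (Proposition \ref{prop:limit}).
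\end{enumerate}
\end{remarks}

\section{Analysis of locally maximizing orbits near an ellipse}

\subsection{The second variation}
An oriented line has coordinates $z=(\varphi,p)$, the direction of its right normal and its signed distance from the origin, and $d\mu=d\varphi\,dp$. The reflection $(\psi,\delta)$ takes $z$ to $z^+=Tz$, where
\begin{equation}\label{eq:reflection}
\begin{aligned}
\varphi&=\psi-\delta,& p&=h(\psi)\cos\delta-h'(\psi)\sin\delta,\\
\varphi^+&=\psi+\delta,& p^+&=h(\psi)\cos\delta+h'(\psi)\sin\delta .
\end{aligned}
\end{equation}
Thus $d\mu=\rho\sin\delta\,d\psi\,d\delta$. We have $p=-S_1$ and $p^+=S_2$ for the generating function $S(\varphi,\varphi^+)=2h(\psi)\sin\delta$ of Bialy and Mironov, and $S_{12}=\frac12\rho\sin\delta>0$. Subscripts on $S$, and on $D$ below, denote derivatives in $\varphi$ and $\varphi^+$. For a function $\xi$ of a line we write $\xi^+=\xi\circ T$ and
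\[
Q(\xi)=S_{11}\xi^2+2S_{12}\xi\xi^++S_{22}(\xi^+)^2 .
\]
We need the following known facts.

\begin{enumerate}[(F1)]
\item \cite[Theorems 1.1 and 2.3, Proposition 2.1]{BT} The length and $S$ have the same m-orbits. An orbit is an m-orbit if and only if the second variation of each finite segment is negative semi-definite, and in that case each is negative definite. An m-orbit carries a $T$-invariant field of tangent vectors on which $d\varphi>0$.

\item For $\gamma\in\cC$ and bounded measurable $\xi$ we have $\int_{\cA\cap\cM}Q(\xi)\,d\mu\le0$. Indeed, by \cite[Section 2.2]{BT} there are a bounded measurable function $\sigma_0$ and a positive function $\nu_1$ on $\cM$ with
\[
\sigma_0=-S_{11}-S_{12}\nu_1,\qquad \sigma_0^+=S_{22}+S_{12}/\nu_1 .
\]
Hence $Q(\xi)\le(\xi^2\sigma_0)^+-\xi^2\sigma_0$, and we integrate.

\item (\cite[Section 4 and Lemma 5.1]{BM}, \cite[Section 3]{BT}.) With our normalization, $\gamma\in\cC$ if and only if $h>0$, $h+h''>0$ and $h^2(\psi)+h^2(\psi+\pi/2)=1$. Then $\alpha=\{\delta=\arcsin h(\psi)\}$, and $T$ acts on $\alpha$ by $\psi\mapsto\psi+\pi/2$. Moreover, with an absolute constant $c_*>0$,
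\[
\int_{\cA}Q(p)\,d\mu=c_*\int_0^\pi\Big(\big((h^2)''\big)^2-4\big((h^2)'\big)^2\Big)d\psi .
\]
\end{enumerate}

We shall compare $Q$ with the failure of a function to be a first integral.

\begin{lemma}\label{lem:identity}
Let $F(\varphi,p)$ be smooth. Put $\xi=F_p$, $\eta=-F_\varphi$ and $D(\varphi,\varphi^+)=F^+-F$. For every function $G$ of a line,
\[
Q(\xi G)+\xi\eta G^2-(\xi\eta G^2)^+
=\xi D_1G^2+\xi^+D_2(G^+)^2-S_{12}\xi\xi^+(G^+-G)^2 .
\]
\end{lemma}

\begin{proof}
Differentiating $D=F(\varphi^+,S_2)-F(\varphi,-S_1)$ gives
\[
D_1=S_{11}\xi+S_{12}\xi^++\eta,\qquad D_2=S_{12}\xi+S_{22}\xi^+-\eta^+ .
\]
Substitute these into the right hand side.
\end{proof}

\subsection{Coordinates adapted to an ellipse}
Let $E$ be a centered ellipse with semi-axes $a\ge b$ and support function $h_0$. We write $z_0,z_0^+,p_0,p_0^+$ for the quantities \eqref{eq:reflection} computed for $E$, and $d\mu_0=\rho_0\sin\delta\,d\psi\,d\delta$. Set
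\[
F_0=\tfrac12\big(p^2-h_0^2(\varphi)\big),\qquad J=\frac{\sin\delta}{h_0(\psi)},\qquad
\theta(\varphi,J)=\frac1{\Pi}\int_0^\varphi\frac{du}{\sqrt{h_0^2(u)-a^2b^2J^2}},
\]
where $\Pi=\Pi(J)$ is chosen so that $\theta(2\pi,J)=1$. On the strip $|\delta|<\pi/2$, $|J|<1/a$, define $x\in\R/\Z$ and $\omega$ by
\[
x\pm\omega/2=\theta(\psi\pm\delta,J).
\]
The classical description of the elliptic billiard (see \cite{CF}) is as follows. We have $F_0(z_0)=F_0(z_0^+)=-a^2b^2J^2/2$. The rotation number $\omega$ depends only on $J$, and is an odd analytic diffeomorphism $(-1/a,1/a)\to(-1/2,1/2)$. The pair $(x,\omega)$ gives analytic coordinates in which the billiard map of $E$ is $(x,\omega)\mapsto(x+\omega,\omega)$.

For $\omega>0$ we also use $(x,\omega)$ as coordinates of the line $z_0$. In these coordinates $\mu$ has a positive density depending only on $\omega$. For $I\subset(0,1/2)$ let $A_I$ be the set of lines with $\omega\in I$. The definitions give
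\[
X:=p_0\partial_\varphi+p_0^+\partial_{\varphi^+}=\Pi^{-1}\partial_x,\qquad
X\varphi=p_0>0,\qquad X\psi=h_0\cos\delta>0 .
\]
Write $\psi=\Psi(x,\omega)$. The function $\Psi$ is even in $\omega$, because $x$ is even in $\delta$. All these objects depend smoothly on $h_0^2\in U$. Accordingly, all constants below are uniform for $E$ in a compact set of ellipses, which may contain circles.

To a real function $f(\psi)$ we associate
\[
w(x,\omega)=f(\Psi(x,\omega))=\sum_{l\in\Z}c_l(\omega)e^{2\pi ilx}.
\]
Suppose that $h^2=h_0^2+f$. By \eqref{eq:reflection}, $(p^+)^2-p^2=(h^2)'(\psi)\sin2\delta$. Since $h_0^2\in U$, we also have $h_0^2(\varphi^+)-h_0^2(\varphi)=(h_0^2)'(\psi)\sin2\delta$. Hence, for the billiard in $\gamma$,
\begin{equation}\label{eq:D}
F_0^+-F_0=f'(\psi)\sin\delta\cos\delta=J\,Xw,
\end{equation}
as functions of $(\psi,\delta)$. The second equality holds on the strip.

\subsection{Resonant Fourier coefficients}
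We call $f$ \emph{resonance-free} on an interval $I$ if $c_l(k/l)=0$ for all integers $k$ and $l\ge1$ with $k/l\in I$. Equivalently, for each rational $r\in I$, the sum of $f$ over a periodic orbit of $E$ with rotation number $r$ does not depend on the orbit.

The next lemma says that near the boundary the function $c_l$ is controlled by samples spaced $O(1/l)$ apart. For a probability measure $\varpi$ we write $c_l(\varpi)=\int c_l\,d\varpi$.

\begin{lemma}\label{lem:sampling}
Fix integers $n,P\ge1$. For every sufficiently small $\omega_*>0$ there are $l_0,C$ with the following property. Put $I_*=[\omega_*,2\omega_*]$. Let $\nu\in\{1,2\}$, let $b_l=b_{-l}>0$ satisfy $b_l\le(1+|l-k|)^nb_k$, and let $f\in H^1$ satisfy
\[
\cN(f):=\sum_{l\in\Z}b_l^\nu\int_{I_*}|c_l|^\nu d\omega<\infty .
\]
Let $l_0\le L\le\infty$. For $l_0<l\le L$ let $\mathcal S_l$ be a finite set of probability measures such that every closed subinterval of $I_*$ of length $P/l$ contains the support of one of them. Then
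\[
\cN(f)\le C\Big(\sum_{l_0<l\le L}\frac{b_l^\nu}{l}\sum_{\varpi\in\mathcal S_l}|c_l(\varpi)|^\nu
+\sum_{l>L}b_l^\nu\int_{I_*}|c_l|^\nu d\omega+b_0^\nu\|f\|_{L^2}^\nu\Big).
\]
\end{lemma}

\begin{proof}
We have $w_\omega=\kappa w_x$ with $\kappa=\Psi_\omega/\Psi_x$, so $c_l'=2\pi i\sum_k\hat\kappa_{l-k}\,k\,c_k$. Since $\kappa$ is smooth and odd in $\omega$, we have $\sum_j(1+|j|)^{n+1}|\hat\kappa_j|=O(\omega)$. For $l\ne0$ we have $|k|b_l/|l|\le(1+|l-k|)^{n+1}b_k$. Young's inequality therefore gives
\begin{equation}\label{eq:bernstein}
\sum_{l\ge1}\Big(\frac{b_l}{l}\Big)^\nu\int_{I_*}|c_l'|^\nu d\omega\le(C_1\omega_*)^\nu\cN(f),
\end{equation}
with $C_1$ independent of $\omega_*$.

Take $l_0=P/\omega_*$. For $l_0<l\le L$ divide $I_*$ into intervals $I'$ of lengths between $P/l$ and $2P/l$. Each $I'$ supports some $\varpi\in\mathcal S_l$, and each $\varpi$ is used at most twice. On $I'$ we have $|c_l|\le|c_l(\varpi)|+\int_{I'}|c_l'|$, so
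\[
\int_{I'}|c_l|^\nu\le2|I'|\,|c_l(\varpi)|^\nu+2|I'|^\nu\int_{I'}|c_l'|^\nu .
\]
Multiply by $b_l^\nu$ and sum, using $c_{-l}=\bar c_l$. By \eqref{eq:bernstein}, the derivative terms contribute at most $\cN(f)/2$ if $\omega_*$ is small. The modes $|l|\le l_0$ contribute at most $Cb_0^\nu\|f\|_{L^2}^\nu$.
\end{proof}

For noncircular $E$ the next statement also follows from \cite{H}. We give a short independent proof by linearizing (F3).

\begin{proposition}\label{prop:kernel}
Let $a^2+b^2=1$. If $f\in H^1$ is resonance-free on $(0,1/4)$ and $f(\psi+\pi/2)=-f(\psi)$, then $f\in U$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:sampling} with $\nu=2$, $P=1$, $L=\infty$, $b_l=\min(1+|l|,B)^n$ and the point masses at the numbers $k/l\in I_*$. Letting $B\to\infty$ gives $f\in H^n$ for every $n$. So $f$ is smooth.

By (F3), $w(x+\frac14,\frac14)=-w(x,\frac14)$, so $c_l(\frac14)=0$ when $4\mid l$. Thus the odd function $Jc_l$ vanishes at every zero of $\sin\pi l\omega$ in $[-\frac14,\frac14]$. The other zeros are at distance at least $1/(4|l|)$ from this interval. All derivatives of $c_l$ decay faster than any power of $|l|$. Therefore
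\[
F_1=-\frac J\Pi\sum_{l\ne0}\frac{\pi l\,c_l(\omega)}{\sin\pi l\omega}\,e^{2\pi il\theta}
\]
is a smooth function of $(\theta,\omega)$ for $|\omega|\le\frac14$, and it is even in $\omega$. By Whitney's theorem on even functions it is smooth in $(\theta,\omega^2)$. Hence it is smooth in $(\varphi,p)$ on the closure of $\cA_0=A_{(0,1/4)}$. Extend it smoothly to a neighborhood. By construction,
\begin{equation}\label{eq:cohomological}
F_1(z_0^+)-F_1(z_0)=-J\,Xw\qquad\text{on }\cA_0 .
\end{equation}

For small $t$, the equation $h^2=h_0^2+tf$ defines a curve in $\cC$. Let $\cA_t$ be its region $\cA$. Apply Lemma \ref{lem:identity} to this curve, with $F=F_0+tF_1$ and $G=p/\xi=1+O(t)$. Note that $\xi>0$. By \eqref{eq:D} and \eqref{eq:cohomological}, the term of $D$ linear in $t$ vanishes on $\cA_0$, and hence to infinite order on its boundary. Thus $D=t^2\tilde D+O(t^3)$ in $C^1$ on $\cA_t$, for a smooth function $\tilde D(\psi,\delta)$. Integrating over the invariant set $\cA_t$, we get
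\[
\int_{\cA_t}Q(p)\,d\mu\le t^2\int_{\cA_0}X\tilde D\,d\mu_0+O(t^3)=O(t^3),
\]
because the flow of $X$ preserves $\cA_0$ and $\mu_0$. By (F3) the left side equals $c_*t^2\int_0^\pi(f''^2-4f'^2)\,d\psi$. So this integral is non-positive. The frequencies of $f$ lie in $2+4\Z$, and therefore only $\pm2$ can occur.
\end{proof}

\subsection{The measure of a resonance}
Now let $h^2=h_0^2+f$, with $\varepsilon=\|f\|_{C^3}>0$ small. Put
\[
W=\frac{d\omega}{dF_0}\,\frac J\Pi\,w .
\]
The factor in front of $w$ is a nowhere vanishing function of $\omega\in(0,1/2)$. For a rational $r$ with denominator $q$ in lowest terms, put
\[
V_r(x)=\frac1q\sum_{j=0}^{q-1}W(x+jr,r)-\mathrm{const},\qquad
R_r=\int_0^1\sqrt{V_r}\,dx,
\]
where the constant is chosen so that $\min V_r=0$.

\begin{proposition}\label{prop:resonance}
Let $I\subset(0,1/2)$ be a compact interval. There is $C$ such that, for small $\varepsilon$ and every rational $r\in I$ with denominator $q$,
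\[
R_r\le C\mu\big(\{|\omega-r|\le C\sqrt\varepsilon\}\setminus\cM\big)+Cq^{1/6}\varepsilon^{7/12}.
\]
\end{proposition}

\begin{proof}
We work in a fixed annulus slightly larger than $A_I$.

\emph{1. The map.} The maps $(\psi,\delta)\mapsto z$ for $\gamma$ and for $E$ are non-degenerate there and differ by $O(\varepsilon)$ in $C^2$. So their inverses differ by $O(\varepsilon)$ in $C^1$, and so do the two billiard maps. The function \eqref{eq:D} is $O(\varepsilon)$ in $C^2$, and $\omega$ is a smooth function of $F_0$. Hence $T$ has the form
\begin{equation}\label{eq:map}
x^+=x+\omega+O(\varepsilon),\qquad \omega^+=\omega+W_x(x,\omega)+O(\varepsilon^2),
\end{equation}
with remainders estimated in $C^1$. Also $\|W\|_{C^3}\le C\varepsilon$.

\emph{2. Slopes along m-orbits.} Let $v_n$ be the invariant vector field given by (F1) along an m-orbit. We claim that its slope $\sigma=d\omega/dx$ is $O(\sqrt\varepsilon)$.

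Put $n=\lfloor c_1\varepsilon^{-1/2}\rfloor$, with $c_1$ small and fixed. In the coordinates $(dx,n\,d\omega)$, \eqref{eq:map} gives
\[
DT=\begin{pmatrix}1&1/n\\0&1\end{pmatrix}+O(n\varepsilon),\qquad
DT^{\pm n}=\begin{pmatrix}1&\pm1\\0&1\end{pmatrix}+O(c_1^2).
\]
Suppose that, after scaling, $n|d\omega(v_0)|=1\ge2|dx(v_0)|$. Then $dx(v_n)$ and $dx(v_{-n})$ have opposite signs and moduli at least $1/4$, while $d\omega(v_{\pm n})=O(1/n)$. Since $\varphi_x$ is bounded below by a positive constant, $d\varphi(v_n)$ and $d\varphi(v_{-n})$ have opposite signs. This contradicts (F1), so $|\sigma|<2/n$. Differentiating \eqref{eq:map} now yields
\begin{equation}\label{eq:riccati}
\sigma^+=\sigma+W_{xx}-\sigma^2+O(\varepsilon^{3/2}).
\end{equation}

\emph{3. Averaging.} Put $\tau=q\sqrt\varepsilon$. The error term in the proposition is $C\sqrt\varepsilon\,\tau^{1/6}$, and $R_r\le C\sqrt\varepsilon$. So we may assume that $\tau$ is smaller than any fixed constant. Write
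\[
\omega=r+\sqrt\varepsilon\,Y,\qquad\sigma=\sqrt\varepsilon\,\Sigma,\qquad V_r=\varepsilon V .
\]
Then $\|V\|_{C^3}\le C$ and $|\Sigma|\le C$. Suppose that $Y$ is bounded at some point of an m-orbit. During the next $j\le q$ steps, $Y$ and $\Sigma$ change by $O(\tau)$, and $x_j=x+jr+O(\tau)$. Sum \eqref{eq:map} and \eqref{eq:riccati} over $q$ steps and subtract the integer $qr$ from $x$. The increment of $(x,Y,\Sigma)$ is
\[
\tau\,\big(Y,\ V'(x),\ V''(x)-\Sigma^2\big)+O(\tau^2).
\]
Interpolate the iterates of $T^q$ linearly, with time step $\tau$. As long as $Y$ stays bounded, the resulting Lipschitz curve satisfies
\begin{equation}\label{eq:pendulum}
\dot x=Y+O(\tau),\quad \dot Y=V'(x)+O(\tau),\quad\dot\Sigma=V''(x)-\Sigma^2+O(\tau).
\end{equation}

\emph{4. Removing almost critical energies.} Let $H=Y^2/2-V(x)$ and $\lambda=A\tau^{1/3}$, where $A\ge1$ is a large constant to be fixed. We may assume that $\lambda$ is small. The constants $c,C$ below do not depend on $A$.

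Let $\mathcal B\subset\R$ be the $\lambda^2$-neighborhood of $H(\{Y^2+V'^2\le\lambda^2\})$. Cover the circle by $O(1/\lambda)$ intervals of length $\lambda$. If one of them contains a point with $|V'|\le\lambda$, then $V$ varies on it by $O(\lambda^2)$. Hence $|\mathcal B|\le C\lambda$. For each $x$, the set $\{Y:H\in\mathcal B\}$ therefore has measure at most $C\sqrt\lambda$. Thus the set
\[
\Omega=\{H<0,\ H\notin\mathcal B\}
\]
has $(x,Y)$-area at least $2\sqrt2\int\sqrt V\,dx-C\sqrt\lambda$. In the original variables,
\[
\mu(\Omega)\ge cR_r-C\sqrt{A\varepsilon}\,\tau^{1/6},\qquad
\Omega\subset\{|\omega-r|\le C\sqrt\varepsilon\}.
\]
It remains to show that $\Omega\cap\cM=\emptyset$.

\emph{5. Oscillation.} Suppose that an m-orbit starts in $\Omega$. While $H<0$, the variable $Y$ is bounded, so \eqref{eq:pendulum} holds and $\dot H=O(\tau)$. Since $\min V=0$, the value $0$ is critical for $H$, and so $H(0)\le-\lambda^2$. Consequently, for
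\[
0\le t\le t_*:=c\lambda^2/\tau=cA^3/\lambda
\]
we have $|H(t)-H(0)|<\lambda^2$, $H<0$ and $Y^2+V'^2>\lambda^2$. In particular, $x$ stays in one component of $\{V>0\}$, which has length at most $1$.

At a given time $t$ let $\lambda_1=(Y^2+V'^2)^{1/2}>\lambda$. By \eqref{eq:pendulum},
\[
Y(t+u)=Y(t)+uV'(x(t))+O(\lambda_1u^2+\tau u),\qquad0\le u\le1 .
\]
The integral over $[0,u_0]$ of the modulus of the linear part is at least $c\lambda_1u_0^2$. Taking $u_0$ small and fixed, and using $\tau\le\lambda^3$, we get $\int_t^{t+1}|Y|\ge c\lambda$. On a time interval of length $t'\ge1$ on which $Y\ne0$, the variable $x$ therefore moves by at least $(c\lambda-C\tau)t'$. This forces $t'\le C/\lambda$. So, for large $A$, the function $Y$ has zeros $t_1,t_2$ with
\[
t_1+1\le t_2\le C/\lambda\le t_* .
\]

Put $Z=Y\Sigma-V'(x)$. From \eqref{eq:pendulum},
\[
\dot Z=-\Sigma Z+O(\tau),\qquad \frac{d}{dt}(YZ)=-Z^2+O(\tau).
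\]
At $t_1$ we have $|Z|=|V'|>\lambda$. The first equation gives $|Z|\ge c\lambda$ on $[t_1,t_1+1]$. Integrating the second from $t_1$ to $t_2$, we obtain
\[
0\le-c\lambda^2+C\tau/\lambda=(-c+CA^{-3})\lambda^2 .
\]
This is false for large $A$.
\end{proof}

\section{Effective bounds and their optimality}\label{sec:bounds}

We first add up the contributions of the resonances.

\begin{proposition}\label{prop:limit}
Let $3/2\le s<2$ and $0<\omega_0\le1/2$. Let $E_j\to E$ be centered ellipses, and let $\gamma_j$ be curves with $h_j^2=h_{0,j}^2+f_j$. Assume that the $f_j$ are bounded in $C^{40}$ and that $0<\zeta_j:=\|f_j\|_{C^s}\to0$. Assume also that
\[
\mu(A_I\setminus\cM)=o(\zeta_j^{1/2})\quad\text{for every compact interval }I\subset(0,\omega_0),
\]
where $A_I$ refers to $E_j$ and $\cM$ to $\gamma_j$. Then a subsequence of $f_j/\zeta_j$ converges uniformly to a non-zero function in $C^s$ which is resonance-free on $(0,\omega_0)$ for $E$.
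\end{proposition}

\begin{proof}
We omit the index $j$. Interpolation between $C^s$ and $C^{40}$ gives
\[
\varepsilon=\|f\|_{C^3}\le C\zeta^{37/(40-s)}\le C\zeta^{74/77}.
\]
Put $L=\zeta^{-1/37}$. Since $L^2\sqrt\varepsilon\to0$, the annuli of Proposition \ref{prop:resonance} with $q\le L$ are disjoint. Thus, for every compact interval $I\subset(0,\omega_0)$,
\begin{equation}\label{eq:sumR}
\sum_{r\in I,\ q\le L}R_r\le o(\zeta^{1/2})+CL^{13/6}\varepsilon^{7/12}=o(\zeta^{1/2}),
\end{equation}
because $\frac{37}{66}-\frac{13}{222}>\frac12$.

The function $V_r$ has period $1/q$, minimum $0$, and $C^s$ norm $O(\zeta)$. Hence $\max V_r\le C\zeta q^{-s}$. If $l$ is a positive multiple of $q$, then $c_l(r)$ is, up to a bounded factor, the $l$-th Fourier coefficient of $V_r$. Therefore
\begin{equation}\label{eq:coefficient}
|c_l(r)|\le C\int_0^1V_r\,dx\le C\zeta^{1/2}q^{-s/2}R_r .
\end{equation}

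One resonance $r$ controls all multiples $l$ of $q$. To avoid counting it too often, we sample $c_l$ only at fractions $k/l$ that are almost reduced. Fix $P$ with $s/(P-1)\le1-s/2$. For any $P$ consecutive integers $k_1<\dots<k_P$,
\[
\prod_{t}\gcd(k_t,l)\quad\text{divides}\quad l\prod_{t<t'}(k_{t'}-k_t).
\]
Indeed, given a prime, choose $t$ for which $\gcd(k_t,l)$ contains its highest power. That power divides $l$, and the power contained in any other $\gcd(k_{t'},l)$ divides $k_{t'}-k_t$. So some $k_t$ has $\gcd(k_t,l)\le C_Pl^{1/P}$.

We may therefore apply Lemma \ref{lem:sampling} with $\nu=1$, $b_l=(1+|l|)^s$, $I_*\subset(0,\omega_0)$, and the point masses at those $k/l\in I_*$ for which $\gcd(k,l)\le C_Pl^{1/P}$. A given $r$ with denominator $q$ is used only for $l=gq$ with $g\le Cq^{1/(P-1)}$. The sum of $l^{s-1}$ over these $l$ is at most $Cq^{s-1+s/(P-1)}\le Cq^{s/2}$. By \eqref{eq:coefficient} and \eqref{eq:sumR}, the first term in the lemma is at most
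\[
C\zeta^{1/2}\sum_{r\in I_*,\ q\le L}R_r=o(\zeta).
\]
Since $|c_l|\le Cl^{-40}$, the second term is $O(L^{s-39})=O(\zeta L^{s-2})=o(\zeta)$. Finally, $\sum_l(1+|l|)^s|c_l(\omega)|$ dominates the $C^s$ norm of $w(\cdot,\omega)$, so $\cN(f)\ge c\zeta$. The lemma thus gives $\|f\|_{L^2}\ge c\zeta$ for large $j$.

By the Arzel\`a--Ascoli theorem, a subsequence of $f/\zeta$ converges uniformly to a non-zero function in $C^s$. For fixed $l$ and $r=k/l\in(0,\omega_0)$, estimates \eqref{eq:sumR} and \eqref{eq:coefficient} give $c_l(r)=o(\zeta)$. So the limit is resonance-free.
\end{proof}

We next record some facts about a curve $\gamma\in\cC$ with curvature at least $\beta$. Constants may depend on $\beta$. We have $h\le1$, $|h'|\le1$ and $|h''|\le1+1/\beta$. By Blaschke's rolling theorem and symmetry, $\gamma$ lies in the two discs of radius $1/\beta$ tangent to it at the points with normals $\psi$ and $\psi+\pi$. Their intersection lies within distance $\sqrt{2h(\psi)/\beta}$ of the origin. Since $\max h^2\ge1/2$, we get $h\ge\beta/4$.

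Write $h^2=h_0^2+f$ with $h_0^2\in U$ and $f\perp U$. Then $f(\psi+\pi/2)=-f(\psi)$. Put
\[
\mathfrak e=\mu(\Delta)\,\|f\|_{C^2}.
\]
Use Lemma \ref{lem:identity} with $F=F_0$, so that $\xi=p$ and $D=f'\sin\delta\cos\delta$. By (F2), the integral of either side over $\cA\cap\cM$ is non-positive. On $\Delta$ we use $|D_1|+|D_2|\le C\|f\|_{C^2}$. For measurable $G$ with $|G|\le2$ this gives
\begin{equation}\label{eq:hopf}
\int_\cA\big(pD_1G^2+p^+D_2(G^+)^2\big)d\mu\le C\mathfrak e+C\int_\cA(G^+-G)^2d\mu .
\end{equation}
For $G=1$ the left side is $\int_\cA Q(p)\,d\mu$. All frequencies of $f$ have modulus at least $6$, so (F3) yields, as in \cite{BT},
\begin{equation}\label{eq:H2}
c\|f\|_{H^2}^2\le\int_\cA(pD_1+p^+D_2)\,d\mu\le C\mathfrak e\le C'\mu(\Delta).
\end{equation}

Consider a sequence of such curves with $\mu(\Delta)\to0$. By \eqref{eq:H2}, $f\to0$ in $H^2$, and hence in $C^1$. So eventually $h_0$ is the support function of an ellipse. Along a subsequence these ellipses converge to an ellipse $E$ with $a^2+b^2=1$. By the formula for $\alpha$ in (F3), every annulus $A_I$ with $I\subset(0,1/4)$ compact is eventually contained in $\cA$.

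\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $s\ge3/2$. The bound $K$ gives a lower bound on the curvature. If the theorem fails, there is a sequence of curves with $f\ne0$ and $\mu(\Delta)=o(\|f\|_{C^s}^{1/2})$. Then $\mu(\Delta)\to0$, so the preceding paragraph applies, and $\|f\|_{C^s}\to0$ by interpolation.

Proposition \ref{prop:limit} gives a non-zero limit function which is resonance-free on $(0,1/4)$. It is orthogonal to $U$ and changes sign under the shift by $\pi/2$. This contradicts Proposition \ref{prop:kernel}.
\end{proof}

For $C^2$ curves the averaging of Proposition \ref{prop:resonance} is not available. Instead we concentrate the weight $G$ in \eqref{eq:hopf} near the resonances.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Since $\|f\|_{C^2}\le C(\beta)$, only the first inequality needs proof. Put $\zeta=\|f\|_{H^1}$, and suppose that $\mathfrak e=t\zeta^{3/2}$ with $t\to0$ along a sequence of curves. Then $\mu(\Delta)\to0$, and we pass to a subsequence as above. Fix compact intervals $I\subset\operatorname{int}I'$ and $I'\subset(0,1/4)$.

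\emph{1. An inequality for test functions.} For smooth $g$ supported in $A_{I'}$ put
\[
\cD(g)=\iint\Big(|g(z)-g(z_0)|^2+|g(z_0)-g(z_0^+)|^2+|g(z_0^+)-g(z^+)|^2\Big)d\psi\,d\delta .
\]
First let $g$ be real with $|g|\le1/2$. Use \eqref{eq:hopf} with $G=\sqrt{1\pm g}$. The integral in \eqref{eq:H2} is non-negative, so
\[
\Big|\int_\cA(pD_1g+p^+D_2g^+)\,d\mu\Big|\le C\big(\mathfrak e+\cD(g)\big).
\]
Let $\Phi=|f|+|f'|+|f''|$. The quantities $D_1$, $D_2$, $p-p_0$, $p^+-p_0^+$ and $\rho-\rho_0$ are all $O(\Phi(\psi))$. Replace $p,p^+,\mu$ in the integral by $p_0,p_0^+,\mu_0$, and both $g$ and $g^+$ by $g(z_0)$. The error is at most $C\int\Phi^2+C\cD(g)$, and $\int\Phi^2\le C\mathfrak e$ by \eqref{eq:H2}. Since $XD=J\Pi^{-2}w_{xx}$, we obtain
\[
\Big|\iint\Lambda(\omega)\,w_{xx}\,g\,dx\,d\omega\Big|\le C\big(\mathfrak e+\cD(g)\big),
\]
where $\Lambda$ is smooth and positive. For general $g$, apply this to the real and imaginary parts of $g$ multiplied by $\min\{(2\|g\|_\infty)^{-1},(\mathfrak e/\cD(g))^{1/2}\}$. The result is
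\begin{equation}\label{eq:test}
\Big|\iint\Lambda\,w_{xx}\,g\,dx\,d\omega\Big|\le C\Big(\mathfrak e\|g\|_\infty+\sqrt{\mathfrak e\,\cD(g)}\Big).
\end{equation}

\emph{2. Choice of $g$.} Fix a smooth $\chi\ge0$ with support in $(-\frac12,\frac12)$ and integral $1$. For $1\le l\le1/\zeta$ put $N=(l\zeta)^{-1/2}\ge1$. For $r\in I\cap\frac1l\Z$ put
\[
\chi_r=\chi\big(lN(\omega-r)\big),\qquad \varpi_r=lN\chi_r\,d\omega,\qquad
g_r=\Lambda^{-1}\chi_r\,e^{-2\pi ilx}.
\]
The supports of the $g_r$ are disjoint. They lie in $A_{I'}$, because $lN\ge\zeta^{-1/2}\to\infty$. Let
\[
g=\sum_r\overline{c_l(\varpi_r)}\,g_r,\qquad y_l^2=\frac1l\sum_r|c_l(\varpi_r)|^2 .
\]
The left side of \eqref{eq:test} equals $4\pi^2l^2y_l^2/N$, and $\|g\|_\infty\le C\sqrt l\,y_l$.

To estimate $\cD(g)$, note that $g_r$ has Lipschitz constant $O(lN)$ and that
\[
|z-z_0|+|z^+-z_0^+|\le C(|f|+|f'|)(\psi),\qquad |g_r(z_0^+)-g_r(z_0)|\le C/N .
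\]
Fix $\psi$. By \eqref{eq:reflection} and since $\|f\|_{C^1}\to0$, the coordinate $\omega$ of each of the four lines $z,z_0,z^+,z_0^+$ has $\delta$-derivative bounded below in the relevant range. So the set of $\delta$ for which one of them lies in the support of $g_r$ has length $O(1/(lN))$. As the supports are disjoint,
\[
\cD(g)\le C\sum_r\frac{|c_l(\varpi_r)|^2}{lN}\big(l^2N^2\zeta^2+N^{-2}\big)
=Cy_l^2\big(l^2N\zeta^2+N^{-3}\big).
\]
Now \eqref{eq:test} gives, for $t\le1$,
\begin{equation}\label{eq:yl}
ly_l\le C\big(\mathfrak eNl^{-1/2}+\mathfrak e^{1/2}N^{3/2}\zeta+\mathfrak e^{1/2}N^{-1/2}l^{-1}\big)
\le C\sqrt t\,\zeta\,l^{-3/4}.
\end{equation}

\emph{3. Passage to the limit.} Apply Lemma \ref{lem:sampling} with $\nu=2$, $b_l=1+|l|$, $P=2$, $L=1/\zeta$ and the measures $\varpi_r$, taking $I\supset I_*$. The first term is $O(t\zeta^2)$ by \eqref{eq:yl}. The second is $O(\zeta^2\|f\|_{H^2}^2)=o(\zeta^2)$. Since $\cN(f)\ge c\zeta^2$, we get $\|f\|_{L^2}\ge c\zeta$.

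So a subsequence of $f/\zeta$ converges uniformly to a non-zero function in $H^1$. For fixed $l$ the measures $\varpi_r$ tend to point masses, and $I$ is arbitrary. Hence, by \eqref{eq:yl}, the limit is resonance-free on $(0,1/4)$. As before, this contradicts Proposition \ref{prop:kernel}.
\end{proof}

We turn to arbitrary curves. For a centered ellipse $E$ put
\[
\mathcal T_E=U+\operatorname{span}\{h_0\cos\psi,\ h_0\sin\psi\}.
\]
Then $h_0^{-1}\mathcal T_E$ is the tangent space at $h_0$ to the manifold of support functions of ellipses. The two external results are the following.

\begin{enumerate}
\item[(H)] \cite[Interior-band classification theorem]{H} If $E$ is not a circle and $f\in L^2$ is resonance-free on a non-empty open subinterval of $(0,1/2)$, then $f\in\mathcal T_E$.
\item[(O)] \cite[Theorem 1.1]{O} Let $\gamma$ be $C^\infty$ with positive curvature. Suppose that an invariant open annulus contains $\{\delta<\delta_1\}$ for some $\delta_1>0$. Suppose also that it is the homeomorphic image of $S^1\times(0,1)$, with each circle mapped to an essential invariant curve. Then $\gamma$ is an ellipse.
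\end{enumerate}

In \cite{H} the ellipse is parametrized by $(a\cos u,b\sin u)$, and $\mathcal T_E$ appears as the trigonometric polynomials in $u$ of degree at most $2$, divided by $D_E=b^2\cos^2u+a^2\sin^2u$. This is the same space, since $(\cos\psi,\sin\psi,h_0)=(b\cos u,a\sin u,ab)/\sqrt{D_E}$.

To apply (O) we need a version of the known fact that absence of conjugate points implies $C^0$-integrability (compare \cite{FL}).

\begin{lemma}\label{lem:collar}
If $\gamma$ is $C^\infty$ and $\{\delta<\delta_1\}\subset\cM$ for some $\delta_1>0$, then $\gamma$ is an ellipse.
\end{lemma}

\begin{proof}
By Lazutkin's theorem \cite{L}, rotational invariant curves with irrational rotation numbers accumulate at $\{\delta=0\}$. Choose one of them, $\Gamma\subset\{\delta<\delta_1\}$, with rotation number $\omega_0$. Let $B$ be the open annulus between $\Gamma$ and $\{\delta=0\}$. Let $\ell_n$ be the lifted arc length coordinates of an orbit, with the perimeter scaled to $1$. By (F1) there are no conjugate points in $B$. So, for $n\ge1$, $\ell_n$ is strictly monotone on each vertical segment $\{\ell_0=\mathrm{const}\}$ of $B$.

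We use standard Aubry--Mather theory \cite{Ban}. Take an orbit segment in $B$ and a longest configuration with the same ends. The latter ends behind the orbit of $\Gamma$ that starts at the same boundary point. By Aubry's crossing lemma it must start in $B$, and by monotonicity it is the given segment. Thus all orbits in $B$ are globally maximizing. In particular, the rotation number is a continuous function on $B$. Maximizing configurations with the same irrational rotation number do not meet, so its values lie in $(0,\omega_0)$.

For $k/q\in(0,\omega_0)$, each vertical segment contains exactly one point with $\ell_q=\ell_0+k$. Its orbit is periodic, because a maximizing configuration does not cross its translates. These periodic orbits pass through every point of $\gamma$, so there are no other maximizing orbits with rotation number $k/q$. Hence the rotation number maps each vertical segment bijectively onto $(0,\omega_0)$. Together with $\ell_0$ it defines a continuous bijection $B\to S^1\times(0,\omega_0)$, which is a homeomorphism by invariance of domain. The level curves of the rotation number are invariant graphs, so (O) applies.
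\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $s\ge3/2$. Suppose that along a sequence $\gamma_j\to\gamma$ in $\mathcal K$ we have $d_s(\gamma_j)>0$, and that the measure in question is $m_j=o(d_s(\gamma_j)^{1/2})$. Then $m_j\to0$.

By (F1), an orbit outside $\cM$ has a finite segment whose second variation has a positive eigenvalue. This property persists under small changes of the line and of the curve. Hence, for $\gamma$, the whole region $\cA_*$, respectively $\{\delta<\delta_0\}$, lies in $\cM$. By Lemma \ref{lem:collar}, $\gamma$ is an ellipse $E$.

For large $j$ choose an ellipse $E_j$ whose support function $h_{0,j}$ is closest to $h_j$ in $L^2$. Then $E_j\to E$. Translate each pair $\gamma_j,E_j$ so that $E_j$ is centered. By minimality,
\begin{equation}\label{eq:orthogonal}
h_j-h_{0,j}\perp h_{0,j}^{-1}\,\mathcal T_{E_j}.
\end{equation}
Put $f_j=h_j^2-h_{0,j}^2$. Then $d_s(\gamma_j)\le C\|f_j\|_{C^s}\to0$.

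For $E$ we have $\rho_0=a^2b^2/h_0^3$, and hence $\cA_*=A_{(0,1/2)}$. So Proposition \ref{prop:limit} applies, with $\omega_0=1/2$ in case (a) and with a small $\omega_0>0$ in case (b). It gives a non-zero function $f$ which is resonance-free on $(0,\omega_0)$. By \eqref{eq:orthogonal}, $f/h_0$ is orthogonal to $h_0^{-1}\mathcal T_E$. Thus $f\notin\mathcal T_E$.

If $E$ is not a circle, this contradicts (H). If $E$ is a circle, we are in case (a), and the $c_l$ are the ordinary Fourier coefficients of $f$. Then $c_l=c_l(1/l)=0$ for $l\ge3$. So $f\in\mathcal T_E$, which is again a contradiction.
\end{proof}

For the last proof we use the KAM theorem with its measure estimate (\cite{P}, \cite[Section 6.3]{AKN}; see \cite{S} for maps). Consider an exact symplectic analytic map of an annulus that is $O(t)$-close, on a fixed complex neighborhood, to an integrable map with twist bounded away from zero. Then the rotational invariant circles on which it is conjugate to an irrational rotation fill all but $O(\sqrt t)$ of the area. The constant depends only on the neighborhood and on the analytic and twist bounds.

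\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have $\rho=\bar\rho\,(1+t\chi(n\psi))$, where $\bar\rho$ is the mean of $\rho$. The function $\chi$ is $2\pi$-periodic with mean zero, and it is analytic and bounded in a fixed complex strip, uniformly in $n$ and small $t$. In particular $\gamma\in\cC$, by (F3).

Consecutive reflections $(\psi,\delta)$ and $(\psi',\delta')$ satisfy $\psi'=\psi+\delta+\delta'$. The chord joining them is orthogonal to the direction $\psi+\delta$, which means that
\[
\cos\delta-\cos\delta'+t\int_{-\delta}^{\delta'}\chi\big(n(\psi+\delta+u)\big)\sin u\,du=0 .
\]
At $\delta'=\delta$ the integral is $O(n\delta^3)$, since the sine is odd. It is also $O(\delta/n)$, by integration by parts. The derivative of the left side in $\delta'$ is $(1+O(t))\sin\delta'$. Put $x=n\psi$ and $y=n\delta$. For $\delta\le2$ the implicit function theorem gives
\[
x'=x+y+y',\qquad y'=y+O\big(t\min(1,|y|^2)\big).
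\]
These estimates are uniform in $n$. They also hold on complex neighborhoods of fixed size in $x$ and of size comparable to $\min(1,y)$ in $y$.

Cover $\{\delta<\pi/2\}$ by annuli $\{j\le y\le j+1\}$ and $\{2^{-j}\le y\le2^{1-j}\}$, with $j\ge1$ and $x$ taken modulo $2\pi$. On an annulus of the first kind consider $T$. On one of the second kind consider $T^{2^j}$, which changes $2^jy$ by $O(t)$ and $x$ by $2^{j+1}y+O(t)$. As symplectic coordinates take the rescaled arc length, which is $x+O(t)$, and $\cos\delta$ rescaled affinely to a unit interval. In each case we get an exact symplectic $O(t)$-perturbation of an integrable twist map, with bounds independent of $n$ and $j$. So its KAM circles fill all but a fraction $O(\sqrt t)$ of the annulus.

A KAM circle $\Gamma$ of $T^{2^j}$ is invariant under $T$. Indeed, $\Gamma\cap T\Gamma$ is non-empty by preservation of area. It is closed and $T^{2^j}$-invariant, so it equals $\Gamma$ by minimality. Thus all these circles lie in $\cM$, and summing over the annuli proves the estimate.

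For these curves $f=\frac12tn^{-2}\cos n\psi$, so $\|f\|_{C^s}\ge ctn^{s-2}$. The support function of an ellipse at distance $O(t)$ from a circle has $n$-th Fourier coefficient $O(t^2)$. Hence also $d_s(\gamma)\ge ctn^{s-2}$ once $t$ is small in terms of $n$. Taking $n=6$ and $t\to0$ excludes every exponent smaller than $1/2$. To exclude $s>2$, let $n\to\infty$, and let $t=t_n\to0$ so fast that this lower bound holds and the curves converge to a circle in $C^\infty$.
\end{proof}

\end{document}
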